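\documentclass{article}
\usepackage[a4paper, total={7in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{main}{Main Theorem}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{Nilpotent groups with small abelian subgroups and related Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of the abelian subgroups that a nilpotent group must contain has been studied for over a century. Let $f(n)$ be the largest torsion-free rank of a finitely generated nilpotent group whose abelian subgroups have torsion-free rank at most $n$. J.~S.~Wilson asked for the behaviour of $f(n)$ for large $n$, and the known bounds are $n^2/8+O(n)$ from below and $n^2/2+O(n)$ from above. In this paper we solve Wilson's problem by proving that $\lfloor (n+1)^2/4\rfloor\le f(n)<\lfloor (n+2)^2/4\rfloor$ for all large $n$. We also show that the analogous function for complex Lie algebras is asymptotic to $n^2/8$, and we improve the leading constant in the bound of Miller and Burnside on abelian normal subgroups of finite $p$-groups.
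\end{abstract}

\section{Introduction}

A large nilpotent group has a large abelian subgroup. Quantitative forms of this principle go back to the early days of the theory of finite $p$-groups, and they have since been sought for finitely generated nilpotent groups, for Lie groups and for Lie algebras. In each of these settings the order of magnitude is known, but the upper and the lower bounds differ by a constant factor.

We start with some terminology. Let $G$ be a finitely generated nilpotent group. Then $G$ has a finite subnormal series with cyclic factors. The number of infinite factors does not depend on the series, and it is called the \emph{torsion-free rank} (or \emph{Hirsch length}) $h(G)$ of $G$. For a finite-dimensional Lie algebra $L$, we write $\alpha(L)$ for the largest dimension of an abelian subalgebra of $L$.

\begin{definition}
For a positive integer $n$, we denote by $f(n)$ the largest value of $h(G)$, as $G$ runs over the finitely generated nilpotent groups in which every abelian subgroup $A$ satisfies $h(A)\le n$.
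\end{definition}

The classical estimate, due to Miller and Burnside (see \cite{Burnside}), concerns finite groups. If $G$ has order $p^N$ and $A$ is a maximal abelian normal subgroup, of order $p^n$, then $G/A$ acts faithfully on $A$, and therefore
\begin{equation}\label{eq:burnside}
N\le \frac{n(n+1)}{2}.
\end{equation}
The same argument gives $f(n)\le n(n+1)/2$. In the opposite direction, in \cite{Olshanskii} Ol'shanskii proved the existence of groups of order $p^N$ with no abelian subgroup of order greater than $p^{\sqrt{8N}}$. His groups have class $2$ and come from systems of alternating forms in general position. In \cite{BGH} Buhler, Gupta and Harris determined the largest dimension of a common isotropic subspace of such a system. They also showed that, over an algebraically closed field of characteristic other than $2$, no system of forms does better than a general one.

In \cite[Problem 8.76]{Kourovka} J.~S.~Wilson asked for a description of the behaviour of $f(n)$ for large $n$, and in particular whether $f(n)$ has a quadratic lower bound. The latter question was answered by Milentyeva in \cite{Mil04}, where forms in general position are used to prove that $f(n)\ge n^2/8+O(n)$. In \cite{Mil08} she showed that the largest dimension of a complex Lie algebra with $\alpha(L)\le n$ lies between $n^2/8+O(n)$ and $n^2/2+O(n)$, and in \cite{Mil07} she determined it for nilpotent algebras of class $2$. To our knowledge, the constants $1/8$ and $1/2$ are the best ones in the literature for arbitrary nilpotency class.

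In this paper we show that, for Wilson's function, neither constant is the right one. More precisely, we prove the following result.

\begin{main}
There exists $n_0$ such that, for every $n\ge n_0$,
\begin{equation}\label{eq:main}
\left\lfloor \frac{(n+1)^2}{4}\right\rfloor\ \le\ f(n)\ <\ \left\lfloor \frac{(n+2)^2}{4}\right\rfloor .
\end{equation}
The first inequality holds for every $n\ge 1$.
\end{main}

Observe that the right-hand side of \eqref{eq:main} is the left-hand side evaluated at $n+1$. Hence, for large $h$, the rank of the abelian subgroup that can be guaranteed in a finitely generated nilpotent group of torsion-free rank $h$ is determined to within $1$. It is exactly $n$ when $h=\lfloor (n+1)^2/4\rfloor$.

Most of the work goes into the upper bound. An argument of Thompson \cite{Thompson}, in the form given to it by Gonz\'alez-S\'anchez and Klopsch \cite{GSK}, yields an ideal of class $2$ and codimension $O(n\log n)$ in the associated Lie algebra. We prove that a nearly extremal algebra of class $2$ is rigid, in the sense that its nilpotent derivations have very small rank on the centre and on the central quotient. This brings the codimension down to $O(n)$, then to $O(1)$, and finally to $0$.

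In the last two sections we turn to the other settings. We determine the leading term for complex Lie algebras, and we replace the right-hand side of \eqref{eq:burnside} with $n^2/4+O(n\log n)$.

\section{Preliminary results}

All vector spaces and Lie algebras are finite-dimensional over a field $F$. The lower central series of a Lie algebra $L$ is given by $\gamma_1(L)=L$ and $\gamma_{j+1}(L)=[\gamma_j(L),L]$, and $L$ has \emph{class} at most $c$ if $\gamma_{c+1}(L)=0$. The centre of $L$ is $Z(L)$. We write $[X,{}_jY]$ for $[\dots[[X,Y],Y],\dots,Y]$, with $j$ copies of $Y$. For ideals $X$ and $Y$, the Jacobi identity gives
\begin{equation}\label{eq:jacobi}
[X,\gamma_j(Y)]\subseteq [X,{}_jY].
\end{equation}

We use the Mal'cev correspondence; see \cite{Malcev49} and \cite[Chapter 6]{Segal}. A finitely generated torsion-free nilpotent group $G$ embeds in the group $\exp L$ of a nilpotent Lie algebra $L$ over $\Q$ with $\dim L=h(G)$, in such a way that every element of $\exp L$ has a positive power in $G$. Every nilpotent Lie algebra over $\Q$ arises in this way. Two elements of $\exp L$ commute if and only if their logarithms do, so the largest rank of an abelian subgroup of $G$ is $\alpha(L)$. Torsion makes no difference, because the torsion subgroup of a finitely generated nilpotent group is finite and a finitely generated finite-by-abelian group has an abelian subgroup of finite index. Thus
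\begin{equation}\label{eq:malcev}
f(n)=\max\{\dim L \colon L \text{ is a nilpotent Lie algebra over } \Q,\ \alpha(L)\le n\}.
\end{equation}

The first lemma is an adaptation to ideals of the argument used for finite $p$-groups in \cite{Thompson} when $j=2$, and in \cite{GSK} for general $j$.

\begin{lem}\label{lem:thompson}
Let $L$ be a nilpotent Lie algebra with centre $Z$, let $H$ be an ideal of $L$, and let $j\ge 2$. Then $H$ contains an ideal $H_0$ of $L$, of class at most $j$, such that
\[
\dim H/H_0\le \dim\,(\gamma_j(H)+Z)/Z .
\]
\end{lem}

\begin{proof}
We use induction on $\dim H$. If $\gamma_{j+1}(H)=0$, we take $H_0=H$. Otherwise, since $L$ is nilpotent, there is an ideal $I$ of $L$ of codimension $1$ in $\gamma_{j+1}(H)$. Put $B:=\gamma_j(H)$. The bracket induces a nonzero bilinear form $H\times B\to\gamma_{j+1}(H)/I$, whose kernels are
\[
H_1:=\{x\in H\colon [x,B]\subseteq I\},\qquad B_1:=\{y\in B\colon [H,y]\subseteq I\}.
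\]
So $H_1$ is an ideal of $L$, and $\dim H/H_1=\dim B/B_1>0$. By \eqref{eq:jacobi},
\[
[H,\gamma_j(H_1)]\subseteq [H,{}_jH_1]\subseteq [B,H_1]\subseteq I .
\]
Hence $B_1\supseteq\gamma_j(H_1)+(B\cap Z)$, which gives
\[
\dim H/H_1\le \dim\,(\gamma_j(H)+Z)/(\gamma_j(H_1)+Z).
\]
It remains to apply the induction hypothesis to $H_1$.
\end{proof}

\begin{cor}\label{cor:halving}
Let $L$ be a nilpotent Lie algebra of class exactly $c\ge 2$, with $\alpha(L)\le n$. Then $c\le 2n$, and $L$ has an ideal of class at most $2$ and codimension at most $n\lceil\log_2(c-1)\rceil$.
\end{cor}

\begin{proof}
The ideal $\gamma_{\lfloor c/2\rfloor+1}(L)$ is abelian and has dimension at least $c/2$, so $c\le 2n$. Let $H$ be an ideal of class at most $2^{i+1}+1$, with $i\ge0$. Then $\gamma_{2^i+1}(H)$ is abelian, and so it has dimension at most $n$. By Lemma \ref{lem:thompson}, there is an ideal of $L$ of class at most $2^i+1$ and of codimension at most $n$ in $H$. Starting from $H=L$, we reach class at most $2$ after $\lceil\log_2(c-1)\rceil$ steps.
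\end{proof}

For the rest of this section, $\beta\colon V\times V\to W$ is an alternating bilinear map. For a subspace $U$ of $V$ we put $U^\perp:=\{v\in V\colon \beta(v,U)=0\}$, and we call $U$ \emph{isotropic} if $U\subseteq U^\perp$. We fix an integer $k$ such that every isotropic subspace has dimension at most $k$, and we set
\[
t:=\dim W,\qquad \Delta:=k(t+1)-\dim V .
\]
We refer to $\Delta$ as the \emph{deficiency} of $\beta$.

\begin{lem}\label{lem:greedy}
The following hold.
\begin{enumerate}
\item[(i)] Let $V_1\subseteq V$ and $W_1\subseteq W$ be subspaces with $\beta(V_1,V_1)\subseteq W_1$. Then $V_1$ contains an isotropic subspace of dimension at least $\dim V_1/(\dim W_1+1)$. In particular $\dim V_1\le k(\dim W_1+1)$, and $\Delta\ge 0$.
\item[(ii)] If $U$ is isotropic, then $\codim U^\perp\ge t\dim U-\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A maximal isotropic subspace $U$ of $V_1$ is the kernel of the map $V_1\to\Hom(U,W_1)$ induced by $\beta$. So $\dim V_1\le \dim U\,(\dim W_1+1)$.

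(ii) Let $u:=\dim U$. The isotropic subspaces of the map induced on $U^\perp/U$ have dimension at most $k-u$. By (i), $\dim U^\perp\le u+(k-u)(t+1)=\dim V+\Delta-ut$.
\end{proof}

A \emph{nilpotent derivation} of $\beta$ is a pair of nilpotent endomorphisms of $V$ and of $W$, both denoted by $D$, such that
\[
D\beta(x,y)=\beta(Dx,y)+\beta(x,Dy)\qquad\text{for all } x,y\in V.
\]
The next result is the rigidity property mentioned in the introduction.

\begin{thm}\label{thm:rigid}
Let $F$ have characteristic $0$, and let $\delta\ge 1$ be a real number such that
\[
\Delta\le\delta t\qquad\text{and}\qquad 1000\,\delta^2\le t\le 2k .
\]
Then every nilpotent derivation $D$ of $\beta$ satisfies
\[
\dim DV+\dim DW\le 1000\,\delta^3 .
\]
If, in addition, $t-\Delta>1000\,\delta^3$ and $\Delta<k$, then $D=0$.
\end{thm}

\begin{proof}
For $i\ge 1$ put $s_i:=\dim D^iV$ and $r_i:=\dim D^iW$. We estimate $s_i$ from both sides.

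\textbf{Step 1.} By the Jordan normal form, $V$ has an $\mathfrak{sl}_2$-module structure in which $D$ is the raising operator. Let $V_{\ge i}$ be the sum of the weight spaces of weight at least $i$. A Jordan block of size $\ell>i$ contributes $\ell-i$ to $s_i$ and $\lceil(\ell-i)/2\rceil$ to $\dim V_{\ge i}$, and a smaller block contributes to neither. Thus
\begin{equation}\label{eq:half}
s_i\le 2\dim V_{\ge i}.
\end{equation}
In an $\mathfrak{sl}_2$-module, a vector of weight $w\ge 0$ lies in the image of the $w$-th power of the raising operator. Hence $V_{\ge i}\subseteq D^iV$ and $V_{\ge i}\otimes V_{\ge i}\subseteq D^{2i}(V\otimes V)$. Since $\beta\colon V\otimes V\to W$ commutes with $D$, we get
\begin{equation}\label{eq:weights}
\beta(V_{\ge i},V_{\ge i})\subseteq D^{2i}W .
\end{equation}
Now Lemma \ref{lem:greedy}(i) gives
\begin{equation}\label{eq:supper}
s_i\le 2k(r_{2i}+1).
\end{equation}

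\textbf{Step 2.} Let $U$ be maximal among the $D$-invariant isotropic subspaces, and let $u:=\dim U$. The subspace $U^\perp$ is $D$-invariant. If it were larger than $U$, it would contain a vector $v\notin U$ with $Dv\in U$, and $U+Fv$ would contradict the choice of $U$. So $U^\perp=U$, and $u\ge \dim V/(t+1)\ge k-\delta$.

Let $D$ act on $\Hom(U,W)$ by $\varphi\mapsto D\varphi-\varphi D$. A complete $D$-invariant flag of $U$ gives a $D$-invariant filtration of $\Hom(U,W)$ with $u$ factors, each isomorphic to $W$. So $D^i$ has rank at least $ur_i$ on $\Hom(U,W)$. The map $V\to\Hom(U,W)$, $v\mapsto\beta(v,\cdot)$, commutes with $D$, and by Lemma \ref{lem:greedy}(ii) its image has codimension at most $\Delta$. Therefore
\begin{equation}\label{eq:slower}
s_i\ge ur_i-\Delta\ge kr_i-2\delta t\ge k(r_i-4\delta).
\end{equation}

\textbf{Step 3.} From \eqref{eq:supper} and \eqref{eq:slower} we obtain $r_i\le 2r_{2i}+6\delta$, that is,
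\begin{equation}\label{eq:rec}
r_i+6\delta\le 2(r_{2i}+6\delta)\qquad\text{for all } i\ge1 .
\end{equation}
Let $\ell$ be the size of the largest Jordan block of $D$ on $W$. For $i=\lceil \ell/2\rceil$ we have $r_{2i}=0$ and $r_i\ge\lfloor \ell/2\rfloor$, so $\ell\le 13\delta$. Let $2^e$ be the least power of $2$ with $2^e\ge \ell$. Then $r_{2^e}=0$, and $e$ applications of \eqref{eq:rec} give
\begin{equation}\label{eq:r1}
r_1+1\le r_1+6\delta\le 2^e\cdot 6\delta\le 156\,\delta^2 .
\end{equation}

\textbf{Step 4.} If $y\in V$ and $Dy=0$, then $\beta(Dv,y)=D\beta(v,y)\in DW$ for all $v\in V$. The kernel of $D$ has codimension $s_1$ in $V$, so
\begin{equation}\label{eq:cheap}
\codim X^\perp\le s_1+r_1\dim X\qquad\text{for every subspace } X\subseteq DV .
\end{equation}
By \eqref{eq:half}, \eqref{eq:weights} and Lemma \ref{lem:greedy}(i), there is an isotropic subspace $X\subseteq V_{\ge1}\subseteq DV$ whose dimension $x$ satisfies $s_1\le 2x(r_2+1)\le 2x(r_1+1)$. Lemma \ref{lem:greedy}(ii), together with \eqref{eq:cheap} and \eqref{eq:r1}, yields
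\[
xt-\delta t\le s_1+r_1x\le x(3r_1+2)\le xt/2 .
\]
Hence $x\le 2\delta$ and $s_1\le 624\,\delta^3$. In view of \eqref{eq:r1}, this proves the first assertion.

Finally, assume that $t-\Delta>1000\,\delta^3$ and $\Delta<k$. A one-dimensional subspace $X$ of $DV$ would satisfy $t-\Delta\le\codim X^\perp\le s_1+r_1$, which is impossible. So $DV=0$, and $D$ annihilates all the values of $\beta$. These values span $W$: otherwise Lemma \ref{lem:greedy}(i) would give $\dim V\le kt$, that is, $\Delta\ge k$. Thus $DW=0$.
\end{proof}

\section{Proof of Main Theorem}

By \eqref{eq:malcev}, we may work with Lie algebras. The two inequalities in \eqref{eq:main} are treated separately.

\subsection{The lower bound}

We use alternating maps of the shape $x^\sigma y-xy^\sigma$, where $\sigma$ is a field automorphism. They are familiar from the work of Delsarte and Goethals \cite{DG} and of Gow and Quinlan \cite{GQ}. Here $\sigma$ is complex conjugation, and the variables lie in a subfield of index $2$ of a dihedral field.

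\begin{lem}\label{lem:dihedral}
For every $t\ge1$ there is a Galois extension $K\subset\C$ of $\Q$, of degree $2t$, such that $\Gal(K/\Q)$ is generated by two elements of order $2$, one of which is complex conjugation.
\end{lem}

\begin{proof}
Choose a prime $\ell\equiv 1\pmod{4t}$. The class group of the order $\Z+\ell\Z[i]$ is the quotient of $(\Z[i]/\ell\Z[i])^\times$ by the subgroup generated by $(\Z/\ell\Z)^\times$ and $i$; see \cite[Section 7.D]{Cox}. Hence it is cyclic of order $(\ell-1)/2$. The ring class field of this order is Galois over $\Q$. Its Galois group over $\Q(i)$ is the class group, on which complex conjugation acts by inversion; see \cite[Lemma 9.3]{Cox}. Let $K$ be the subfield of degree $t$ over $\Q(i)$, let $\rho$ generate $\Gal(K/\Q(i))$, and let $\iota$ be complex conjugation. Then $\iota$ and $\rho\iota$ have order $2$ and generate $\Gal(K/\Q)$.
\end{proof}

Let $K$ be such a field, with $\Gal(K/\Q)$ generated by $z\mapsto\bar z$ and by an element $\tau$ of order $2$. The $\Q$-spaces
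\[
E:=\{z\in K\colon \tau(z)=z\},\qquad W:=\{z\in K\colon \bar z=-z\}
\]
both have dimension $t$. For $x,y\in K^k$ write $\langle x,y\rangle:=\sum_{i=1}^k\bar x_iy_i$. On $V:=E^k$ consider the alternating $\Q$-bilinear map
\[
\beta\colon V\times V\to W,\qquad \beta(x,y):=\langle x,y\rangle-\overline{\langle x,y\rangle}.
\]

\begin{lem}\label{lem:construction}
Every isotropic $\Q$-subspace of $V$ has dimension at most $k$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_u$ be a $\Q$-basis of an isotropic subspace, and let
\[
R:=\Big\{\lambda\in K^u\colon \sum_{j=1}^u\lambda_jv_j=0\Big\}.
\]
The coordinates of the vectors $v_j$ lie in $E$, so $R$ is fixed by $\tau$. Since $\langle\cdot,\cdot\rangle$ is positive definite, $R$ is also the kernel of the Gram matrix $(\langle v_i,v_j\rangle)_{i,j}$. By isotropy this matrix has real entries, so $R$ is fixed by complex conjugation too. Thus $R$ is fixed by $\Gal(K/\Q)$, and by Galois descent it is spanned by $R\cap\Q^u=0$. Therefore $v_1,\dots,v_u$ are $K$-linearly independent in $K^k$, and $u\le k$.
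\end{proof}

Let $L:=V\oplus W$, with $[v+w,v'+w']:=\beta(v,v')$. This is a nilpotent Lie algebra over $\Q$ of dimension $(k+1)t$. The projection of an abelian subalgebra to $V$ is isotropic, so $\alpha(L)\le k+t$. The choice $t=\lfloor (n+1)/2\rfloor$ and $k=n-t$ gives
\[
f(n)\ge t(n+1-t)=\lfloor (n+1)^2/4\rfloor .
\]

\subsection{The upper bound}

Since $\lfloor (n+2)^2/4\rfloor=\lfloor n^2/4\rfloor+n+1$, the second inequality in \eqref{eq:main} is a consequence of the following theorem.

\begin{thm}\label{thm:upper}
There exists $n_0$ with the following property. If $n\ge n_0$ and $L$ is a nilpotent Lie algebra over a field of characteristic $0$ with $\alpha(L)\le n$, then $\dim L\le n^2/4+n$.
\end{thm}

Suppose that the theorem is false. Then, for infinitely many $n$, we can choose a nilpotent Lie algebra $L$ over a field $F$ of characteristic $0$ such that
\begin{equation}\label{eq:counter}
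\alpha(L)\le n,\qquad \dim L>n^2/4+n .
\end{equation}
All the objects below depend on $n$, and the notation $O(\cdot)$ refers to $n\to\infty$ along this sequence. We always assume that $n$ is large enough. We denote by $Z$ the centre of $L$ and by $c$ its class.

Let $M$ be an ideal of $L$ of class at most $2$ and codimension $m$. We attach to $M$ the following data:
\[
W:=Z(M),\qquad V:=M/W,\qquad t:=\dim W,\qquad k:=n-t,
\]
and the alternating map $\beta\colon V\times V\to W$ induced by the bracket. The preimage in $M$ of an isotropic subspace is abelian, so isotropic subspaces have dimension at most $k$. If $\Delta$ is the deficiency of $\beta$, then $\dim M=kt+n-\Delta$, and \eqref{eq:counter} reads
\begin{equation}\label{eq:defect}
\Delta+\frac{(k-t)^2}{4}<m .
\end{equation}
In particular $m>0$. Hence $c\ge 3$.

Assume now that $m=O(n\log n)$. By \eqref{eq:defect} we have $n/3\le k,t\le 2n/3$, and the hypotheses of Theorem \ref{thm:rigid} hold with $\delta=1+3m/n$. For $x\in L$, the map $\ad x$ induces a nilpotent derivation $D_x$ of $\beta$. Therefore
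\begin{equation}\label{eq:rank}
\dim D_xV+\dim D_xW\le R\quad\text{for all } x\in L,\qquad\text{where } R:=\big\lceil 1000\,(1+3m/n)^3\big\rceil .
\end{equation}

From now on, $M_0$ is an ideal of $L$ of largest dimension among those of class at most $2$, and $m_0$ is its codimension. By Corollary \ref{cor:halving},
\begin{equation}\label{eq:m0}
m_0\le n\lceil\log_2(c-1)\rceil=O(n\log n).
\end{equation}

\subsubsection{The class of $L$}

\begin{prop}\label{prop:class}
We have $c=O(1)$ and $m_0=O(n)$.
\end{prop}

\begin{proof}
We use the notation above for $M=M_0$. By \eqref{eq:m0}, $R=O((\log c)^3)$.

First we argue as in the class--breadth inequality for Lie algebras over infinite fields \cite{LNW}. Put $V_0:=V$ and $V_{i+1}:=\sum_{x\in L}D_xV_i$, and suppose that $V_e\ne0$. For each $i<e$, the elements $x\in L$ with $D_xV_i\subseteq V_{i+2}$ form a proper subspace of $L$. As $F$ is infinite, some $x$ lies in none of these subspaces. Then $D_xV$ contains a vector of $V_{i+1}\setminus V_{i+2}$ for every $i<e$, so $e\le R$ by \eqref{eq:rank}. Thus $V_{R+1}=0$. The same argument applies to $W$, and we conclude that $[M,{}_jL]=0$ for $j:=2R+2$. By \eqref{eq:jacobi}, $\gamma_j(L)$ centralizes $M$.

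It follows that the ideal $M+\gamma_j(L)$ equals $M$. Indeed, otherwise $(M+\gamma_j(L))/M$ would meet the centre of $L/M$ nontrivially, and there would be $x\in\gamma_j(L)\setminus M$ with $[x,L]\subseteq M$. Then $M+Fx$ would be an ideal of class at most $2$, against the choice of $M_0$.

Hence $\gamma_{2j}(L)\subseteq[M,{}_jL]=0$, and $c<4R+4=O((\log c)^3)$. So $c=O(1)$, and \eqref{eq:m0} gives $m_0=O(n)$.
\end{proof}

\subsubsection{Commutators}

Here $M$ is any ideal of class at most $2$ and codimension $m=O(n)$. By \eqref{eq:defect} and \eqref{eq:rank}, we have $\Delta=O(n)$ and $R=O(1)$.

\begin{lem}\label{lem:centre}
We have $\dim\,(W+Z)/Z=O(1)$. Moreover, there is a constant $b$ such that $\dim\,[[x,y],M]\le b$ for all $x,y\in L$.
\end{lem}

\begin{proof}
Let $g:=\dim W/(W\cap Z)$. The subspace $W\cap Z$ is the common kernel on $W$ of the maps $D_x$. So we can find $x_1,\dots,x_g\in L$ and $\varphi_1,\dots,\varphi_g\in W^*$ such that the functionals $\varphi_i\circ D_{x_i}$ are linearly independent. Let $V_1$ be the common kernel on $V$ of $D_{x_1},\dots,D_{x_g}$. It has codimension at most $gR$, and the $g$ functionals vanish on $\beta(V_1,V_1)$. By Lemma \ref{lem:greedy}(i),
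\[
k(t+1)-\Delta-gR\le k(t-g+1).
\]
Thus $g(k-R)\le\Delta$. Since $k\ge n/3$, we get $g=O(1)$.

For every $y\in L$, the subspace $[y,M]$ has dimension at most $R$ modulo $W$, and hence at most $R+g$ modulo $Z$. So $\dim\,[x,[y,M]]\le R+g$ for all $x,y\in L$. By the Jacobi identity, $\dim\,[[x,y],M]\le 2(R+g)$.
\end{proof}

\begin{prop}\label{prop:comm}
Let $N$ be a subspace of $L$ containing $M$, with $\dim N/M=O(1)$. Let $S$ be the subspace spanned by those commutators $[x,y]$, with $x,y\in L$, that belong to $N$. Then $\dim\,(S+Z)/Z=O(1)$.
\end{prop}

\begin{proof}
Let $b$ be an integer as in Lemma \ref{lem:centre}. Fix integers $e$ and $u$, independent of $n$, such that $\dim N/M\le e$ and $\Delta\le(u-1)t$. Define constants $g_i$ by
\[
g_0:=0,\qquad g_{i+1}:=g_i+(bg_i+e+1).
\]
By Lemma \ref{lem:centre}, it is enough to prove that $\dim\,(S+W)/W<g_u$. Suppose not. Then there are commutators $z_1,\dots,z_{g_u}\in N$ that are linearly independent modulo $W$. For $0\le i\le u$, put
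\[
C_i:=\{v\in M\colon [z_j,v]=0\text{ for } 1\le j\le g_i\}.
\]
This subspace has codimension at most $bg_i$ in $M$, and at most $bg_i+e$ in $N$. Hence, for $i<u$, some nontrivial linear combination $y_i$ of the $bg_i+e+1$ elements $z_j$ with $g_i<j\le g_{i+1}$ lies in $C_i$.

The elements $y_0,\dots,y_{u-1}$ belong to $M$, commute with each other, and are linearly independent modulo $W$. So they span an isotropic subspace $U$ of $V$ of dimension $u$, and $U^\perp$ contains the image of $C_u$. By Lemma \ref{lem:greedy}(ii),
\[
n/3\le t\le ut-\Delta\le\codim U^\perp\le bg_u ,
\]
a contradiction for large $n$.
\end{proof}

\subsubsection{The codimension of $M_0$}

\begin{prop}\label{prop:codim}
We have $m_0=O(1)$.
\end{prop}

\begin{proof}
Define ideals $N_i$ of $L$ by $N_0:=M_0$ and $N_{i+1}/N_i:=Z(L/N_i)$. We claim that, for each fixed $i$, there is an ideal $M_i\subseteq N_i$ of $L$, of class at most $2$, with $\dim N_i/M_i=O(1)$.

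This is clear for $i=0$. Assume that it holds for $i$. Since $N_i\supseteq M_0$, Proposition \ref{prop:class} shows that $M_i$ has codimension $O(n)$ in $L$. The ideal $\gamma_2(N_{i+1})$ is spanned by commutators that belong to $N_i$. By Proposition \ref{prop:comm}, applied to $M_i$ and $N_i$,
\[
\dim\,(\gamma_2(N_{i+1})+Z)/Z=O(1).
\]
Lemma \ref{lem:thompson}, with $H=N_{i+1}$ and $j=2$, now provides $M_{i+1}$. This proves the claim.

By Proposition \ref{prop:class}, there is an index $i$, independent of $n$, with $i\ge c$. Then $N_i=L$, and $m_0\le\dim L/M_i=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $M=M_0$. By Proposition \ref{prop:codim} and \eqref{eq:defect}, both $\Delta$ and $\delta=1+3m_0/n$ are bounded, whereas $k,t\ge n/3$. The last assertion of Theorem \ref{thm:rigid} shows that $D_x=0$ for every $x\in L$. In other words,
\[
[L,M]\subseteq W\subseteq Z .
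\]
Since $m_0>0$, there is $x\in L\setminus M$ with $[x,L]\subseteq M$. Then $M+Fx$ is an ideal whose derived algebra is contained in $Z$. So it has class at most $2$, against the choice of $M_0$. This contradiction proves Theorem \ref{thm:upper}, and with it the Main Theorem.
\end{proof}

\begin{rem}
{\rm
Theorem \ref{thm:upper} fails for $n=3$. Let $L$ have basis $e_1,\dots,e_6$ and nonzero brackets
\[
[e_1,e_i]=e_{i+1}\quad(2\le i\le4),\qquad [e_2,e_5]=e_6,\qquad [e_3,e_4]=-e_6 .
\]
The Heisenberg algebra $H=\langle e_2,\dots,e_6\rangle$ has $\alpha(H)=3$, and the centralizer in $H$ of an element of $L\setminus H$ is contained in $\langle e_5,e_6\rangle$. So $\alpha(L)=3$, while $\dim L=6>9/4+3$. We have not tried to estimate $n_0$.
}
\end{rem}

\section{Complex Lie algebras}

Over $\C$, isotropic subspaces are about twice as large as those provided by Lemma \ref{lem:greedy}. Precisely, the following is proved in \cite{BGH}. Let $V$ and $W$ be complex vector spaces of dimensions $d$ and $t\ge2$. Then every alternating map $V\times V\to W$ has an isotropic subspace of dimension
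\begin{equation}\label{eq:bgh}
\left\lfloor\frac{2d+t}{t+2}\right\rfloor ,
\end{equation}
and some such map has no larger one. Combining this result with Corollary \ref{cor:halving}, we close the gap between the leading terms of the bounds in \cite{Mil08}.

\begin{thm}
The largest dimension of a complex Lie algebra $L$, not necessarily nilpotent, with $\alpha(L)\le n$ is
\[
\frac{n^2}{8}+O(n\log n).
\]
\end{thm}

\begin{proof}
We first recall the case of class $2$; cf.\ \cite{Mil07}. Let $n\ge4$, $t=\lfloor n/2\rfloor$, $k=n-t$ and $d=k+\lfloor kt/2\rfloor$. Then \eqref{eq:bgh} is at most $k$, and so there is an algebra $V\oplus W$ of dimension $d+t\ge n^2/8$ whose abelian subalgebras have dimension at most $n$.

Conversely, let $M$ have class at most $2$ and $\alpha(M)\le n$. Put $t=\dim Z(M)$, $d=\dim M-t$ and $k=n-t$. If $t\ge2$, then \eqref{eq:bgh} is at most $k$, which gives $2d\le kt+2k+1$. If $t\le1$, then $d\le 2k$ by Lemma \ref{lem:greedy}(i). In both cases $\dim M\le n^2/8+2n$. By Corollary \ref{cor:halving}, every nilpotent complex Lie algebra $N$ with $\alpha(N)\le n$ satisfies
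\begin{equation}\label{eq:nilC}
\dim N\le n^2/8+2n+n\lceil\log_2(2n)\rceil .
\end{equation}

Now let $L$ be any complex Lie algebra with $\alpha(L)\le n$, and let $L=S\ltimes P$ be a Levi decomposition, with $S$ semisimple and $P$ solvable. The values of $\alpha$ for the simple Lie algebras were found in \cite{Malcev45}, and they show that $\dim S\le 7\alpha(S)\le 7n$. Let $A$ be a maximal abelian ideal of $P$. If the centralizer $C$ of $A$ in $P$ were larger than $A$, then by Lie's theorem $C/A$ would contain a one-dimensional ideal of $P/A$, against the choice of $A$. So $P/A$ acts faithfully on $A$, by upper triangular matrices in a suitable basis. The elements of $P$ that act with zero diagonal form a nilpotent ideal $N$, of codimension at most $n$ in $P$. Hence $\dim L\le\dim N+8n$, and \eqref{eq:nilC} completes the proof.
\end{proof}

\section{Finite $p$-groups}

The proof of Corollary \ref{cor:halving} carries over to finite $p$-groups, where it improves the leading constant in \eqref{eq:burnside}.

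\begin{thm}\label{thm:pgroups}
Let $G$ be a group of order $p^N$ whose abelian normal subgroups have order at most $p^n$, with $n\ge1$. Then
\[
N\le\frac{n^2}{4}+n+n\lceil\log_2(2n)\rceil .
\]
In particular, every group of order $p^N$ has an abelian normal subgroup of order at least $p^{2\sqrt N-O(\log N)}$, with an absolute implied constant.
\end{thm}

\begin{proof}
We need the argument of \cite{Thompson,GSK} for normal subgroups. Let $H$ be normal in $G$, let $j\ge 2$, and assume that $\gamma_{j+1}(H)\ne1$. Choose a normal subgroup $I$ of $G$ of index $p$ in $\gamma_{j+1}(H)$, and put $B:=\gamma_j(H)$. The group $\gamma_{j+1}(H)/I$ is central in $G/I$, so commutation induces a nontrivial bimultiplicative map $H\times B\to\gamma_{j+1}(H)/I$. Its kernels $H_1\le H$ and $B_1\le B$ are normal in $G$, and $|H:H_1|=|B:B_1|>1$. By the three subgroups lemma, \eqref{eq:jacobi} holds for normal subgroups. Thus $[H,\gamma_j(H_1)]\le[B,H_1]\le I$, and
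\[
|H:H_1|\le|\gamma_j(H):\gamma_j(H_1)| .
\]
By induction, every normal subgroup $H$ of $G$ contains a normal subgroup of $G$ of class at most $j$ and of index at most $|\gamma_j(H)|$ in $H$.

The proof of Corollary \ref{cor:halving} uses only abelian ideals. Repeating it, we find a normal subgroup $M$ of $G$, of class at most $2$, with $\log_p|G:M|\le n\lceil\log_2(2n)\rceil$.

Let $A$ be maximal among the abelian normal subgroups of $G$ with $Z(M)\le A\le M$. Then $C_M(A)=A$, since otherwise $C_M(A)/A$ would meet the centre of $G/A$ nontrivially and $A$ could be enlarged. So commutation embeds $M/A$ in $\Hom(A/Z(M),Z(M))$. Writing $|A|=p^a$ and $|Z(M)|=p^t$, we obtain
\[
\log_p|M|\le a+t(a-t)\le n+n^2/4 ,
\]
and the claim follows.
\end{proof}

\begin{rem}
{\rm
By Theorem \ref{thm:pgroups} and \cite{Olshanskii}, the best coefficient of $\sqrt N$ for finite $p$-groups lies between $2$ and $\sqrt8$. These are the two values that we have obtained over $\Q$ and over $\C$, respectively. We do not know the right value in the finite case: Lemma \ref{lem:construction} relies on a positive definite Hermitian form, while over a finite field every Hermitian form in at least two variables has a nontrivial zero.
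}
\end{rem}

\end{document}
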